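\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\uu}{\underline u}
\newcommand{\uV}{\underline V}
\newcommand{\oV}{\overline V}

\title{Which Designs Survive Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper characterizes the outcomes of the Grossman--Milgrom disclosure game when the prior is atomless and preferences are restricted only by continuity. An outcome is a limit of approximate equilibria if and only if information design can achieve it and no finite set of type--action pairs in its support blocks it. Exact equilibria approach the same outcomes when actions are finite and in the standard model of one-dimensional advice. In screening problems with transfers, which may have multidimensional types and interdependent values, nothing is blocked. There, exact equilibria approach every payoff of information design, with no assumption about worst-case types or ties. Moreover, an arbitrarily small cost on messages outside a suitable finite list brings \emph{every} equilibrium close to any such payoff.
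\end{abstract}

\section{Introduction}

A party who holds hard information decides how much of it to show after she has learned it. An information designer decides beforehand. The first problem, due to Grossman (1981) and Milgrom (1981), is a good description of firms, borrowers, and experts, but its equilibria are hard to find. The second, due to Kamenica and Gentzkow (2011), is a linear program, but it rests on a commitment that few senders can make. How far apart are the two?

The answer is known at two poles. In the classical model, every pool contains a type who would rather identify herself, and all information comes out. Ali, Kleiner, and Zhang (2024), henceforth AKZ, identify the opposite pole. They assume that no type ever gains by identifying herself, that each message contains a worst-case type whom no other member wants to imitate, and that small changes in belief can break the receiver's ties in either direction. Equilibria then approximate every payoff of information design. AKZ also show that the conclusion can fail when any one assumption is dropped.

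Most preferences lie between these poles. Some types want to be recognized while others want to hide, and different types may rank the receiver's actions in opposite ways. We characterize disclosure for all such preferences.

An outcome is a joint distribution of types and actions. Take finitely many type--action pairs from its support, and consider the message that names just those types. We say that the pairs \emph{block} the outcome if every belief about that message, and every best response to the belief, makes at least one of the types better off than at her paired action.

\begin{quote}
\textbf{Main Result.} \emph{An outcome is a limit of approximate equilibria of the disclosure game if and only if it is achievable by information design and is not blocked.}
\end{quote}

The sender's lack of commitment thus comes down to a condition on the support of the outcome. Her incentives to move between on-path messages add nothing to it. The condition involves neither the prior nor the probabilities in the design, much as cyclical monotonicity involves only the support of a transport plan.

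The test for a single pair says that a type does at least as well as she would by revealing herself. If full revelation can be sustained, this is the only test that matters, and disclosure is information design subject to one ex post inequality. The two poles are the cases in which this inequality excludes every pool and excludes none. In general, tests of every size are needed.

Approximate equilibria cannot be avoided in a result this general, as we show by example. They can be avoided in the leading applications. With finitely many actions, the payoffs of unblocked designs are exactly the equilibrium payoffs. We treat two other applications.

\paragraph{Advice:} Let the action be one-dimensional and the sender's preferences single-peaked, with a bias that may vary with her type, and suppose that full revelation can be sustained. Exact equilibria then approach precisely the designs that satisfy the ex post inequality. This describes the whole equilibrium set in the tradition of Seidmann and Winter (1997).

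\paragraph{Contracting:} Let the receiver respond with a menu of allocations and transfers. This setting motivates AKZ, who verify their assumptions one application at a time, each with one-dimensional types. We show that their conclusion holds for types of any dimension and for interdependent values, even when worst-case types do not exist. We then remove the multiplicity. Given any achievable payoff, there is a finite list of messages such that, if all other messages carry any positive cost, every equilibrium has nearly that payoff. A sender who can make a few certificates slightly cheaper than the rest is therefore \emph{assured} of nearly her commitment payoff.

\paragraph{Outline of Paper:} Section~\ref{s:model} sets up the game, Section~\ref{s:main} gives the characterization, and Section~\ref{s:app} applies it. Section~\ref{s:conc} concludes, and the appendices contain the proofs.

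\paragraph{Related Literature:} We use the game of AKZ, and we borrow their idea of replacing a segmentation of an atomless prior by a nearby partition. Titova and Zhang (2025) study finitely many actions and type-independent sender preferences. They show that a deterministic outcome is an equilibrium if and only if it is obedient and each type obtains her complete-information payoff, and that deterministic commitment outcomes exist when the state space is rich. Shishkin, Titova, and Zhang (2026) describe the equilibrium payoffs when, in addition, only the posterior mean matters. Gieczewski and Titova (2026) characterize equilibria for general evidence, with finitely many types and type-independent preferences. With such preferences and evidence like ours, the type whose revelation is least attractive deters every message, so blocking by several types does not arise. Whitmeyer and Zhang (2026) add a mediator to a finite game and find that opposed rankings limit what she can induce.

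Forges and Koessler (2008) give a geometric characterization for finitely many types and general preferences. The requirement that each subset of types be deterred by some belief appears in their analysis. With finitely many types, however, a sender who mixes must be indifferent, and this constraint separates their equilibrium set from information design. Persuasion with ex post individual rationality as an imposed constraint is studied by Zhang, Zheng, Paes Leme, and Wu (2023).

Seidmann and Winter (1997), Giovannoni and Seidmann (2007), and Hagenbach, Koessler, and Perez-Richet (2014) sustain full revelation by worst-case types. We use nondegenerate beliefs, found by a fixed-point argument of the kind used for informed principals by Myerson (1983) and Koessler and Skreta (2023). Our uniqueness argument follows the logic of Diamond (1971).

\section{Model}\label{s:model}

A sender (she) observes a type $\theta$ in a compact metric space $\Theta$. The prior $F$ is atomless and has full support. She sends a \emph{message}, which is a closed set $m\subseteq\Theta$ that contains $\theta$. A receiver (he) then chooses an action from a compact metric space $A$. To let him randomize, take $A$ to be a set of lotteries.

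The sender's payoff $u_S(a,\theta)$ is jointly continuous. The receiver's payoff $u_R(a,\theta)$ is bounded and jointly upper semicontinuous. For a belief $G\in\Delta(\Theta)$, write
\[
u_i(a,G)=\int u_i(a,\theta)\,dG(\theta),\qquad U_R(G)=\max_a u_R(a,G),\qquad a^*(G)=\argmax_a u_R(a,G).
\]
Spaces of probability measures carry the Wasserstein metric, which induces weak convergence. Products carry the maximum metric, and $d$ denotes every metric. We maintain one assumption, a form of the payoff security of Reny (1999).

\begin{assumption}\label{a:sec}
For every $G$, $a\in a^*(G)$, and $\e>0$, there is an action $a'$ with $d(a,a')<\e$ such that $u_R(a',H)>u_R(a,G)-\e$ for all $H$ near $G$.
\end{assumption}

The assumption is automatic if $u_R$ is continuous. It holds for a monopolist who posts a price, since he can shade the price. It makes $U_R$ continuous, so the regret $U_R(G)-u_R(a,G)$ is lower semicontinuous and the set
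\[
\cG=\{(G,a):a\in a^*(G)\}
\]
is compact.

Let $\rho(\theta)$ be the lottery over messages used by type $\theta$, and let $\tau(m)$ and $\mu(m)$ be the receiver's action and belief after $m$. These form an \emph{$\e$-equilibrium} if:
\begin{enumerate}[label=(\alph*),noitemsep]
\item every type sends, with probability one, a message that is within $\e$ of optimal among those available to her;
\item $u_R(\tau(m),\mu(m))\ge U_R(\mu(m))-\e$ for every $m$;
\item $\mu(m)$ assigns probability one to $m$, for every $m$;
\item $\mu$ is a regular conditional distribution of the type given the message.\footnote{Messages carry the Hausdorff metric. Strategies and beliefs need to be measurable only outside null sets of types and of messages.}
\end{enumerate}
An \emph{equilibrium} is a $0$-equilibrium, which is the concept in AKZ. The \emph{outcome} is the distribution $\pi$ of $(\theta,\tau(m))$. A \emph{limit outcome} is a limit of outcomes of $\e_n$-equilibria with $\e_n\to0$. Such limits are a standard solution concept for infinite games (Myerson and Reny, 2020).

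\begin{example}[Advice]\label{ex:advice}
The set $A$ is a compact interval and $u_S$ is quasiconcave in $a$. Both $u_R$ and $\psi=\partial u_R/\partial a$ are continuous. For each $\theta$, the function $\psi(\cdot,\theta)$ is strictly decreasing and has a zero in $A$.
\end{example}

\begin{example}[Contracting]\label{ex:contract}
Allocations form a compact, convex, metrizable subset $X$ of a locally convex space, such as the lotteries on a compact metric space. A contract is a pair $y=(x,t)\in Y=X\times[-T,T]$, and $y_0=(x_0,0)$ is the outside option.

The sender's utility is $s(y,\theta)=v(x,\theta)-t$. Here $v$ is continuous, affine in $x$, and normalized so that $v(x_0,\cdot)=0$, and $T>0$ is at least $\max|v|$. The receiver's profit $r(y,\theta)$ is continuous, concave in $y$, and strictly increasing in $t$. Types with identical preferences are equally profitable:
\begin{equation}\label{e:id}
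v(\cdot,\theta)=v(\cdot,\theta')\quad\Longrightarrow\quad r(\cdot,\theta)=r(\cdot,\theta').
\end{equation}
This holds under private values, and also whenever distinct types have distinct preferences.

An action is a \emph{menu}, a closed subset of $Y$ that contains $y_0$. Menus form a compact space under the Hausdorff metric. The sender picks her best contract and breaks ties in the receiver's favor, which defines $u_S$ and $u_R$. By the maximum theorem, $u_S$ is continuous and $u_R$ is upper semicontinuous. Assumption~\ref{a:sec} is proved in Theorem~\ref{t:contract}.
\end{example}

\section{When Design Survives Disclosure}\label{s:main}

\subsection{The Benchmark}

A \emph{design} is a distribution $\sigma\in\Delta(\cG)$ over beliefs and best responses such that $\int G\,d\sigma=F$. Its outcome is the law of $(\theta,a)$ when $(G,a)$ is drawn from $\sigma$ and $\theta$ is drawn from $G$. An outcome, or a payoff profile, is \emph{achievable} if it comes from some design.

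\subsection{The Key Condition}

\begin{definition}
A nonempty finite set $\{(\theta_1,a_1),\dots,(\theta_k,a_k)\}\subseteq\Theta\times A$ is \emph{deterred} if there are a belief $G$ on $\{\theta_1,\dots,\theta_k\}$ and an action $b\in a^*(G)$ such that
\[
u_S(b,\theta_i)\le u_S(a_i,\theta_i)\qquad\text{for all }i.
\]
Otherwise the set \emph{blocks}. An outcome $\pi$ is \emph{unblocked} if no finite subset of $\supp\pi$ blocks.
\end{definition}

Let $\uu(\theta)=\min\{u_S(a,\theta):a\in a^*(\delta_\theta)\}$ be the payoff that type $\theta$ guarantees by revealing herself. It is lower semicontinuous because $\cG$ is compact. A single pair $(\theta,a)$ is deterred exactly when
\begin{equation}\label{e:P}\tag{P}
u_S(a,\theta)\ge\uu(\theta).
\end{equation}
The pairs that satisfy \eqref{e:P} form a closed set, so \eqref{e:P} holds $\pi$-almost surely if and only if it holds on $\supp\pi$. In that case we say that $\pi$ satisfies \emph{participation}. The next two examples show that larger sets matter.

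\begin{example}[Pairs]
Let $\theta$ be uniform on $[0,1]$, and let $a\in[0,1]$ be the probability of approval. Let $u_R=a(\theta-\frac12)=-u_S$. Every outcome satisfies participation, and design can give the receiver any payoff in $[0,\frac18]$. But $\{(\theta,a),(\theta',a')\}$ blocks whenever $\theta<\frac12<\theta'$ and $a<a'$, because deterrence would require $a'\le b\le a$. So in an unblocked outcome low types are approved at least as often as high types. The receiver's payoff is then negative unless the action is constant. Only constant actions are achievable and unblocked.
\end{example}

\begin{example}[Cycles]\label{ex:cycle}
Let $\Theta$ consist of $k\ge2$ disjoint closed intervals $\Theta_i$, and let $A=\{1,\dots,k\}$. On $\Theta_i$, the receiver obtains $1$ from action $i$ and the sender obtains $1$ from action $i+1 \pmod k$. All other payoffs are $0$. Full revelation is blocked by a set with one type from each interval. Any smaller set meets some $\Theta_i$ and misses $\Theta_{i-1}$, so action $i$ deters it.
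\end{example}

\subsection{Main Result}

\begin{theorem}\label{t:main}
An outcome is a limit outcome if and only if it is achievable and unblocked. Along any sequence of $\e_n$-equilibria with $\e_n\to0$ whose outcomes converge to it, both players' expected payoffs converge to their values under it.
\end{theorem}

In particular, commitment has no value in the limit if and only if some sender-optimal achievable outcome is unblocked.

The test often reduces to participation. Say that \emph{revelation is sustainable} if, for every nonempty finite set $m$, some belief on $m$ has a best response $b$ with $u_S(b,\theta)\le\uu(\theta)$ for all $\theta\in m$. By Lemma~\ref{l:fip} in the appendix, this is the same as the existence of a fully revealing equilibrium in which each type obtains $\uu(\theta)$. Worst-case types are the special case in which the beliefs can be taken to be degenerate.

\begin{corollary}\label{c:P}
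\begin{enumerate}[label=(\alph*),noitemsep]
\item Every limit outcome satisfies participation.
\item If revelation is sustainable, every achievable outcome that satisfies participation is a limit outcome.
\item If $a^*(\delta_\theta)$ is a singleton for every $\theta$, the conclusion of (b) holds only if revelation is sustainable.
\end{enumerate}
\end{corollary}

Under (b), the sender's best limit outcome solves a linear program. It is the usual design problem, with each action confined to the types that satisfy \eqref{e:P}.

Both poles follow. If every nondegenerate belief, with any best response, violates \eqref{e:P} for some type in its support, then (a) gives unraveling. At the other pole, AKZ's second assumption makes revelation sustainable and their first makes participation automatic. When complete-information best responses are unique, Corollary~\ref{c:P} also supplies the converse: all achievable outcomes are limit outcomes \emph{if and only if} revelation is sustainable and all achievable outcomes satisfy participation.

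Sustainability can be verified without finding worst-case types. It is enough that no pool strictly benefits all of its members.

\begin{proposition}\label{p:kak}
Suppose that $\{u_S(a,\cdot):a\in a^*(G)\}$ is convex for every $G$, as it is when the receiver can randomize. Suppose also that, for every finitely supported $G$ and $a\in a^*(G)$, some $\theta\in\supp G$ has $u_S(a,\theta)\le\uu(\theta)$. Then revelation is sustainable.
\end{proposition}

\subsection{Proof Sketch}

For necessity, take finitely many pairs in the support of a limit outcome. Each is close to an on-path pair of an approximating equilibrium. The message that names those nearby types is unprofitable for all of them, and the receiver's responses to it converge to a deterrent.

For sufficiency, we replace the design with a \emph{partition}, by which we mean finitely many closed sets of positive measure that cover $\Theta$ and have null pairwise intersections. Almost every type then has only one on-path message. The partition must respect the support of the design, because being unblocked is a property of the support.

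\begin{lemma}\label{l:part}
For every design $\sigma$ and $\delta>0$, there are a partition $\{m_1,\dots,m_J\}$ and pairs $(G_j,a_j)\in\supp\sigma$ such that, with $F_j=F(\cdot\mid m_j)$:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $d(F_j,G_j)<\delta$ for every $j$;
\item for every $\theta\in m_j$, there are $(G,a)\in\supp\sigma$ and $\theta'\in\supp G$ with $d((G,a),(G_j,a_j))<\delta$ and $d(\theta,\theta')<\delta$;
\item $\sum_jF(m_j)\,\delta_{(G_j,a_j)}$ is within $\delta$ of $\sigma$.
\end{enumerate}
\end{lemma}

By (ii), every type and her on-path action are close to a pair in $\supp\pi$, which we may take from a fixed finite set. Any off-path message thus corresponds to a finite subset of $\supp\pi$. The receiver answers the message with nearly the action that deters that subset.

\subsection{Exact Equilibria}

Theorem~\ref{t:main} would be false if stated for exact equilibria.

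\begin{example}[A knife edge]
Let $\theta$ be uniform on $[0,1]$, and let $A=\{0,2\}\cup\{\pm1/k:k\ge1\}$. The receiver obtains $0$ from actions $0$ and $2$, and $\pm(\theta^k-\frac2{k+2})/k$ from action $\pm1/k$. The sender obtains $1$ from action $2$ and $0$ otherwise. Moments determine a distribution on $[0,1]$, so action $2$ is optimal only at the belief $G_0$ with density $2\theta$.

Splitting the prior equally between $G_0$ and the density $2(1-\theta)$ gives the sender $\frac12$. This outcome is unblocked, because no finitely supported belief induces action $2$. In an exact equilibrium, however, every type who can induce action $2$ does so with probability one. If these types formed a set $S$ of positive measure, we would need $F(\cdot\mid S)=G_0$, which is impossible. So the sender's equilibrium payoff is $0$.
\end{example}

The example needs both infinitely many actions and ties.

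\begin{theorem}\label{t:exact}
\begin{enumerate}[label=(\alph*)]
\item Let $A$ be finite and $u_R$ continuous. For every achievable unblocked $\pi$ and every continuous $h:\Theta\times A\to\R^n$, some equilibrium gives $h$ the expectation $\int h\,d\pi$. Hence the equilibrium payoffs are exactly the payoffs of achievable unblocked outcomes. Only sets of at most $|A|$ pairs need to be tested.
\item Let $a^*(G)$ be a singleton for every $G$, and let revelation be sustainable. Suppose that, for $\sigma$-almost every $(G,a)$, either $G$ is degenerate or \eqref{e:P} is strict on $\supp G$. Then the outcome of the design $\sigma$ is a limit of equilibrium outcomes.
\end{enumerate}
\end{theorem}

Example~\ref{ex:cycle} shows that the bound $|A|$ is tight. In the applications below, the strictness in (b) is not needed.

\section{Applications}\label{s:app}

\subsection{Advice}

\begin{theorem}\label{t:advice}
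In Example~\ref{ex:advice}, suppose that revelation is sustainable. Then the closure of the set of equilibrium outcomes is the set of achievable outcomes that satisfy participation.
\end{theorem}

The difficulty is that participation may bind, and that types on the two sides of a pool want its action rounded in opposite directions. We round each type toward her complete-information action and match the two sides with those of neighboring pools. Rounding to quantiles of a suitable measure keeps the new pools balanced.

For an illustration, let $\Theta=A=[0,1]$, $u_R=-(a-\theta)^2$, and $u_S=-(a-\theta-\beta(\theta))^2$, where the bias $\beta$ is continuous and $\theta+\beta(\theta)$ is nondecreasing. Worst-case types exist, as is known for single-crossing preferences.\footnote{Say that $\theta$ envies $\theta'$ if she strictly prefers action $\theta'$ to action $\theta$. In a finite set, take the highest type $\hat\theta$ that no lower type envies. Suppose that some $\theta>\hat\theta$ envies $\hat\theta$. By the choice of $\hat\theta$, some $\theta'<\theta$ envies $\theta$. If $\theta'<\hat\theta$, then $\theta'$ also envies $\hat\theta$. If $\theta'\ge\hat\theta$, then $\theta'+\beta(\theta')>(\hat\theta+\theta)/2>\theta+\beta(\theta)$. Both cases are contradictions.} The closure of the equilibrium outcomes consists of the distributions of $(\theta,a)$ with $\theta\sim F$ such that, almost surely,
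\[
\mathbb E[\theta\mid a]=a\qquad\text{and}\qquad a\text{ lies between }\theta\text{ and }\theta+2\beta(\theta).
\]
A bias of constant sign forces $a=\theta$. Otherwise, these two conditions say exactly how much can be concealed.

\subsection{Contracting}\label{s:contract}

Example~\ref{ex:contract} includes a monopolist with one good ($v=\theta x$ and $r=t$) or with many goods. It includes the purchase of an asset from an informed seller, with $v=-c(\theta)x$, $r=b(\theta)x+t$, and $c$ strictly increasing. It also includes problems to which AKZ's theorem does not apply.

\begin{example}[No worst-case type]
Let $\Theta=[0,1]$, and let $x_1$ and $x_2$ be the probabilities of two mutually exclusive services. Let
\[
v=(2-\theta)x_1+(1+\theta)x_2,\qquad r=t-3(1-\theta)x_1-3\theta x_2 .
\]
A known type $0$ is sold service $2$ at price $1$, which would give type $1$ a rent of $1$. The reverse is true as well, so the message $\{0,1\}$ has no worst-case type. The belief that weights the two types equally does deter this message. Adding their incentive constraints shows that expected surplus is at most zero, so it is optimal to offer only $y_0$.
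\end{example}

\begin{theorem}\label{t:contract}
Consider any instance of Example~\ref{ex:contract}.
\begin{enumerate}[label=(\alph*)]
\item Assumption~\ref{a:sec} holds, revelation is sustainable, and every achievable outcome is a limit outcome.
\item For every achievable payoff profile $(u_S^*,u_R^*)$ and $\e>0$, there is a partition $L$ with the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item The game has an equilibrium in which all types send messages in $L$ and payoffs are within $\e$ of $(u_S^*,u_R^*)$.
\item For every $c>0$, if messages outside $L$ cost the sender $c$, then an equilibrium exists, and every equilibrium has payoffs within $\e$ of $(u_S^*,u_R^*)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof rests on one observation: if every type in a pool earned a rent, the receiver would raise all transfers. It is used in three ways.

First, together with Proposition~\ref{p:kak}, it shows that each message has a belief under which no member earns a rent. This replaces worst-case types.

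Second, a variant of it shows that two optimal menus that earn the same profit on each type also leave the same rents. On the set of optimal menus, the sender's payoff is then an affine function of the receiver's type-by-type profit. A slight reweighting of types therefore makes the receiver break ties as though he cared about the sender, with either sign. This replaces AKZ's assumption on ties.

Third, no pool can survive on a costly message, because some member would earn too little to cover the cost. Only the messages in $L$ remain, and they determine the receiver's beliefs.

For a single good, the theorem makes every point in the triangle of Bergemann, Brooks, and Morris (2015), up to $\e$, the only equilibrium payoff for some list of certificates. A regulator or consumer group need not ban any disclosure or coordinate beliefs. It suffices to make the listed certificates slightly cheaper than other statements. The theorem also puts refinements in perspective. The truth-leaning refinement of Hart, Kremer, and Perry (2017) gives a small advantage to the whole truth. An equally small advantage for other messages selects any achievable payoff.

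\section{Conclusion}\label{s:conc}

Information design asks only that the receiver be willing to follow his recommendation. Disclosure of an atomless type adds one requirement, which is that every finite set of on-path pairs can be deterred. When full revelation is sustainable, the requirement is a single ex post inequality. When the receiver screens with transfers, it is vacuous, and small differences in message costs decide which design is played. We have considered one sender who can prove any closed statement about her type. Several senders and coarser evidence are outside these results.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Abreu, D., and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica} 60, 993--1008.
\item Ali, S. N., A. Kleiner, and K. Zhang (2024). From design to disclosure. arXiv:2411.03608.
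\item Bergemann, D., B. Brooks, and S. Morris (2015). The limits of price discrimination. \emph{American Economic Review} 105, 921--957.
\item Diamond, P. (1971). A model of price adjustment. \emph{Journal of Economic Theory} 3, 156--168.
\item Dvoretzky, A., A. Wald, and J. Wolfowitz (1951). Relations among certain ranges of vector measures. \emph{Pacific Journal of Mathematics} 1, 59--74.
\item Forges, F., and F. Koessler (2008). Long persuasion games. \emph{Journal of Economic Theory} 143, 1--35.
\item Gieczewski, G., and M. Titova (2026). Coalition-proof disclosure. arXiv:2610.15087.
\item Giovannoni, F., and D. Seidmann (2007). Secrecy, two-sided bias and the value of evidence. \emph{Games and Economic Behavior} 59, 296--315.
\item Grossman, S. (1981). The informational role of warranties and private disclosure about product quality. \emph{Journal of Law and Economics} 24, 461--483.
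\item Hagenbach, J., F. Koessler, and E. Perez-Richet (2014). Certifiable pre-play communication: Full disclosure. \emph{Econometrica} 82, 1093--1131.
\item Hart, S., I. Kremer, and M. Perry (2017). Evidence games: Truth and commitment. \emph{American Economic Review} 107, 690--713.
\item Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.
\item Kechris, A. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\item Koessler, F., and V. Skreta (2023). Informed information design. \emph{Journal of Political Economy} 131, 3186--3232.
\item Madar\'asz, K., and A. Prat (2017). Sellers with misspecified models. \emph{Review of Economic Studies} 84, 790--815.
\item Milgrom, P. (1981). Good news and bad news: Representation theorems and applications. \emph{Bell Journal of Economics} 12, 380--391.
\item Myerson, R. (1983). Mechanism design by an informed principal. \emph{Econometrica} 51, 1767--1797.
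\item Myerson, R., and P. Reny (2020). Perfect conditional $\e$-equilibria of multi-stage games with infinite sets of signals and actions. \emph{Econometrica} 88, 495--531.
\item Phelps, R. (2001). \emph{Lectures on Choquet's Theorem}, 2nd ed. Springer.
\item Reny, P. (1999). On the existence of pure and mixed strategy Nash equilibria in discontinuous games. \emph{Econometrica} 67, 1029--1056.
\item Seidmann, D., and E. Winter (1997). Strategic information transmission with verifiable messages. \emph{Econometrica} 65, 163--169.
\item Shishkin, D., M. Titova, and K. Zhang (2026). Withholding verifiable information. arXiv:2206.09918.
\item Titova, M., and K. Zhang (2025). Persuasion with verifiable information. arXiv:2510.08251.
\item Whitmeyer, M., and K. Zhang (2026). Mediated disclosure. arXiv:2610.36490.
\item Zhang, J., S. Zheng, R. Paes Leme, and Z. S. Wu (2023). Ex-post individually rational Bayesian persuasion. arXiv:2312.04973.
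\end{list}}

\appendix
\section*{Appendix}

Besides textbook facts, we use three published results.
\begin{itemize}[noitemsep]
\item \emph{Purification} (Dvoretzky, Wald, and Wolfowitz, 1951). If measures $\lambda_0,\dots,\lambda_J$ sum to the atomless measure $F$, and $\Phi$ is a finite family of bounded Borel functions, then $\Theta$ splits into disjoint Borel sets $S_0,\dots,S_J$ with $\int_{S_j}\varphi\,dF=\int\varphi\,d\lambda_j$ for all $j$ and $\varphi\in\Phi$.
\item \emph{Choquet's theorem} (Phelps, 2001). Each point of a compact, convex, metrizable subset of a locally convex space is the barycenter of a probability measure on its extreme points.
\item \emph{Selection} (Kechris, 1995, Theorem 18.18). A Borel subset of a product of two compact metric spaces whose sections are nonempty and compact has a Borel selection.
\end{itemize}

\section{Proof of Theorem~\ref{t:main}}

\subsection{Proof of Lemma~\ref{l:part}}

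Let $\eta=\delta/4$. Split $\supp\sigma$ into finitely many disjoint Borel sets of diameter at most $\eta$, and let $E_1,\dots,E_J$ be those of positive probability. Let $p_j=\sigma(E_j)$ and $\bar G_j=p_j^{-1}\int_{E_j}G\,d\sigma$, and pick $(G_j,a_j)\in E_j$. Then $\sum_jp_j\bar G_j=F$. Closed Wasserstein balls are convex, so $d(\bar G_j,G_j)\le\eta$.

Around any point, all but countably many spheres are $F$-null. So $\Theta$ can be cut into finitely many Borel cells with null boundaries and arbitrarily small diameters. Since $F$ is atomless and $\Theta$ is compact, the largest measure of a cell vanishes with the largest diameter.

Fix such cells $Q$ of diameter at most $\eta$, and fix $\gamma>0$. Cut each $Q$ into much smaller pieces with null boundaries, and discard the null pieces. Allocate the pieces of $Q$ among the indices $j$ with $\bar G_j(Q)>0$, so that $j$ receives a mass within $\gamma$ of $p_j\bar G_j(Q)$. Let $m_j$ be the closure of the union of the pieces allocated to $j$. These sets have null intersections. Their union is closed and has full measure, so it equals $\Theta$.

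As $\gamma\to0$, we have $F(m_j)\to p_j>0$ and $F_j(Q)\to\bar G_j(Q)$ for every $Q$. For small $\gamma$, therefore, $d(F_j,\bar G_j)<2\eta$, and (i) and (iii) hold. For (ii), any $\theta\in m_j$ lies in the closure of a cell $Q$ with $\bar G_j(Q)>0$. Some $(G,a)\in E_j$ has $G(Q)>0$, and we take $\theta'\in Q\cap\supp G$. \qed

\subsection{A Preliminary Step}

\begin{lemma}\label{l:unif}
For every $\e>0$ there is $\delta>0$ such that, if $(G,a)\in\cG$ and $d(G,H)<\delta$, then some $a'$ with $d(a,a')<\e$ satisfies $u_R(a',H)\ge U_R(H)-\e$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(G_n,a_n,H_n)$ with $(G_n,a_n)\to(G,a)\in\cG$ and $H_n\to G$. Apply Assumption~\ref{a:sec} at $(G,a)$ with $\e/2$ to obtain $a'$. For large $n$, $d(a_n,a')<\e$ and $u_R(a',H_n)>U_R(G)-\e/2>U_R(H_n)-\e$. This is a contradiction.
\end{proof}

\subsection{Necessity}

Let $\pi_n\to\pi$ be the outcomes of $\e_n$-equilibria $(\rho_n,\tau_n,\mu_n)$ with $\e_n\to0$. Let $\sigma_n$ be the law of $(\mu_n(m),\tau_n(m))$, and pass to a subsequence with $\sigma_n\to\sigma$. Regret is nonnegative and lower semicontinuous, and its $\sigma_n$-expectation is at most $\e_n$. So $\sigma(\cG)=1$. By Bayes' rule, the beliefs under $\sigma_n$ average to $F$ and $\sigma_n$ has outcome $\pi_n$. Both properties pass to the limit, so $\sigma$ is a design with outcome $\pi$.

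The receiver's payoff is within $\e_n$ of $\int U_R\,d\sigma_n$, which converges to $\int U_R\,d\sigma=\int u_R\,d\pi$. This limit does not depend on the subsequence. The sender's payoff converges because $u_S$ is continuous.

Now take $(\theta_1,a_1),\dots,(\theta_k,a_k)\in\supp\pi$. Every neighborhood of $(\theta_i,a_i)$ has positive $\pi_n$-probability for large $n$. So there are $(\theta_i^n,a_i^n)\to(\theta_i,a_i)$ such that $a_i^n$ is the response to a message that is $\e_n$-optimal for type $\theta_i^n$. The message $m_n=\{\theta_1^n,\dots,\theta_k^n\}$ is available to each of these types, so
\[
u_S(\tau_n(m_n),\theta_i^n)\le u_S(a_i^n,\theta_i^n)+\e_n\qquad\text{for all }i.
\]
Let $(G,b)$ be a limit point of $(\mu_n(m_n),\tau_n(m_n))$. Then $G$ is a belief on $\{\theta_1,\dots,\theta_k\}$, and $b\in a^*(G)$ because regret is lower semicontinuous. Taking limits in the display shows that the set is deterred.

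\subsection{Sufficiency}

Let $\pi$ be the outcome of a design $\sigma$, and let $\pi$ be unblocked. We first note that
\begin{equation}\label{e:supp}
(G,a)\in\supp\sigma\ \text{ and }\ \theta\in\supp G\quad\Longrightarrow\quad(\theta,a)\in\supp\pi.
\end{equation}
Indeed, for open sets $U\ni\theta$ and $V\ni a$, the set $\{(H,b):H(U)>0,\ b\in V\}$ is an open neighborhood of $(G,a)$. It has positive $\sigma$-probability, so $\pi(U\times V)>0$.

Fix $\e>0$. Let $\omega$ be the largest change in $u_S$ between points at distance at most $2\e$. Take $\delta<\e$ from Lemma~\ref{l:unif}, and apply Lemma~\ref{l:part} with $\delta/2$.

\medskip\noindent\textbf{Step 1: On-path play.} After $m_j$, the receiver believes $F_j$. He chooses an action $a_j'$ that is within $\e$ of $a_j$ and $\e$-optimal at $F_j$. Each type sends the best of the messages $m_j$ that contain her. Bayes' rule holds because intersections are null.

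\medskip\noindent\textbf{Step 2: Representatives.} Fix a finite set $Z_0\subseteq\supp\pi$ such that each point of $\supp\pi$ is at distance less than $\delta/2$ from $Z_0$. Suppose that $\theta$ sends $m_j$. By Lemma~\ref{l:part}(ii) and \eqref{e:supp}, we can assign her a pair $z(\theta)=(\hat\theta,\hat a)\in Z_0$ with $d(\theta,\hat\theta)<\delta$ and $d(a_j,\hat a)<\delta$. Her on-path payoff is at least $u_S(\hat a,\hat\theta)-\omega$.

\medskip\noindent\textbf{Step 3: Off-path play.} Let $m$ be any other message. The finite set $\{z(\theta):\theta\in m\}$ is deterred by some $(G,b)\in\cG$. Move each atom $\hat\theta$ of $G$ to a type in $m$ that it represents. This gives a belief $H$ on $m$ with $d(G,H)<\delta$. Let the receiver believe $H$ and choose an action $b'$ that is within $\e$ of $b$ and $\e$-optimal at $H$. For every $\theta\in m$,
\[
u_S(b',\theta)\le u_S(b,\hat\theta)+\omega\le u_S(\hat a,\hat\theta)+\omega .
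\]
So no deviation gains more than $2\omega$.

\medskip
We have built a $\max\{\e,2\omega\}$-equilibrium. Its law of beliefs and actions, $\sum_jF(m_j)\delta_{(F_j,a_j')}$, is within $2\e$ of $\sigma$. As $\e\to0$, we have $\omega\to0$ and the outcome converges to $\pi$. \qed

\section{Proofs of Corollary~\ref{c:P} and Proposition~\ref{p:kak}}

Say that a message $m$ is \emph{held to} a function $w:\Theta\to\R$ by $(G,b)\in\cG$ if $G(m)=1$ and $u_S(b,\cdot)\le w$ on $m$.

\begin{lemma}\label{l:fip}
If every finite message can be held to $w$, then every message can be held to $w$.
\end{lemma}

\begin{proof}
Fix $m$. For $\theta\in m$, the set $\{(G,b)\in\cG:G(m)=1,\ u_S(b,\theta)\le w(\theta)\}$ is compact. By hypothesis, any finitely many of these sets intersect. So all of them do.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:P}]
Part (a) is the test for single pairs. For (b), take finitely many pairs in $\supp\pi$. They satisfy \eqref{e:P}, so an action that holds their types to $\uu$ deters them. For (c), write $a^*(\theta)$ for the unique best response to $\delta_\theta$. It is continuous, so the support of the fully revealing outcome is its whole graph. This outcome is achievable and satisfies participation. If it is a limit outcome, it is unblocked, which says that revelation is sustainable.
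\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:kak}]
Fix a finite set $m$. Let $z(a)=(u_S(a,\theta)-\uu(\theta))_{\theta\in m}$, and let $D\subseteq\R^m$ be the convex hull of the compact set $z(A)$. On $\Delta(m)\times D$, consider the correspondence
\[
(G,z)\mapsto\Big(\argmax_{H\in\Delta(m)}H\cdot z\Big)\times\{z(a):a\in a^*(G)\}.
\]
It has nonempty convex values and a closed graph. Kakutani's theorem gives a fixed point $(G,z(b))$ with $b\in a^*(G)$. Every type in $\supp G$ attains the largest coordinate of $z(b)$. By hypothesis, one of them has a nonpositive coordinate. Hence $z(b)\le0$.
\end{proof}

\section{Proofs of Theorems~\ref{t:exact} and~\ref{t:advice}}

\subsection{Exact Purification}

\begin{lemma}\label{l:pure}
Let $u_R$ be continuous, and suppose that every message can be held to a Borel function $w$. Let $F=\lambda_0+\dots+\lambda_J$. Suppose that, for each $j\ge1$, the measure $\lambda_j$ is nonzero and there are an action $b_j$ and a continuous $g_j:\Theta\to\R^{n_j}$ such that:
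\begin{itemize}[noitemsep]
\item $u_S(b_j,\theta)\ge w(\theta)$ for $\lambda_j$-almost every $\theta$;
\item $b_j$ is optimal at every belief in $P_j=\{H:\int g_j\,dH=\int g_j\,d\lambda_j/\lambda_j(\Theta)\}$.
\end{itemize}
Suppose also that either (1) $A$ is finite and $\lambda_0=0$, or (2) $w=\uu$ and each $\delta_\theta$ has a unique best response $a^*(\theta)$. Let $\pi$ be the outcome that gives $b_j$ to the types in $\lambda_j$ and $a^*(\theta)$ to the types in $\lambda_0$. Then, for every continuous $h:\Theta\times A\to\R^n$, some equilibrium gives $h$ the expectation $\int h\,d\pi$.
\end{lemma}

\begin{proof}
Apply purification to the constant $1$, the indicators of $\{u_S(b_j,\cdot)<w\}$, and the coordinates of the functions $g_j$, $h(\cdot,b_j)$, and, in case (2), $h(\cdot,a^*(\cdot))$. After moving null sets into $S_0$, we have $u_S(b_j,\cdot)\ge w$ everywhere on $S_j$ and $F(\cdot\mid S_j)\in P_j$ for all $j\ge1$.

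The sets $S_j$ need not be closed, so we break them into finite messages. The set $P_j$ is compact and convex, and its extreme points have finite support. To see the latter, suppose that $H\in P_j$ charges $n_j+2$ disjoint sets. Some nonzero combination $f$ of their indicators has $\int f\,dH=0$ and $\int fg_j\,dH=0$. Then $(1\pm\eta f)H\in P_j$ for small $\eta$, so $H$ is not extreme.

By Choquet's theorem, $F(\cdot\mid S_j)$ is therefore the mean of a random, finitely supported $H\in P_j$. Almost surely $H(S_j)=1$, and so $\supp H\subseteq S_j$. Draw $H$, draw $\theta$ from $H$, and set $m=\supp H$. On $S_j$, let $\rho(\theta)$ be the conditional law of $m$ given $\theta$. For almost every $m$, the conditional law of $\theta$ given $m$ is an average of beliefs in $P_j$ with support $m$. It is therefore a belief on $m$ that lies in $P_j$.

Let $\mathcal M_j$ be the family of finite subsets of $S_j$ that carry a belief in $P_j$. After $m\in\mathcal M_j$, the receiver chooses $b_j$. His belief is the conditional law above if that is a belief on $m$ in $P_j$, and any such belief otherwise. He holds all remaining messages to $w$. He thus always best responds.

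A type in $S_j$ can send only messages in $\mathcal M_j$, which yield $u_S(b_j,\theta)\ge w(\theta)$, and messages that yield at most $w(\theta)$. So $\rho(\theta)$ is feasible and optimal for almost every type in $S_j$. In case (2), a type with no available message in any $\mathcal M_j$ does best by revealing herself, which yields $w(\theta)$. Let all types in $S_0$ do so.

The types not yet covered form a null set, and we let each send an optimal message. One exists by finiteness of $A$ in case (1), and by the previous paragraph in case (2). This is an equilibrium, and the choice of the sets $S_j$ gives the required expectation of $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:exact}}

(a) Let $w(\theta)=\min\{u_S(a,\theta):(\theta,a)\in\supp\pi\}$. This function is lower semicontinuous, and it is defined everywhere because $F$ has full support. Since $\pi$ is unblocked, Lemma~\ref{l:fip} shows that every message can be held to $w$. Let $b_1,\dots,b_J$ be the actions used by $\pi$. Let $\lambda_j=\pi(\cdot\times\{b_j\})$ and $g_j=(u_R(a,\cdot))_{a\in A}$. After normalization, $\lambda_j$ is an average of beliefs at which $b_j$ is optimal, so $b_j$ is optimal throughout $P_j$. Lemma~\ref{l:pure} now applies. Conversely, equilibrium outcomes are achievable and unblocked by Theorem~\ref{t:main}.

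Finally, suppose that a set $Z$ blocks. For each action that is optimal at some belief on the types in $Z$, keep one pair whose type strictly gains from that action. At most $|A|$ pairs are kept, and they block.

\medskip
(b) Both $a^*$ and $\uu$ are continuous. Let $\mathcal D\subseteq\cG$ be the set of pairs with degenerate beliefs. For $\eta>0$, let $\mathcal B_\eta\subseteq\cG$ be the set of pairs with $u_S(a,\cdot)\ge\uu+\eta$ on $\supp G$. These sets are compact and disjoint. The probability of $\mathcal D\cup\mathcal B_\eta$ tends to one as $\eta\to0$. Replacing all other beliefs by full revelation, we may assume that $\supp\sigma\subseteq\mathcal D\cup\mathcal B_\eta$.

Apply Lemma~\ref{l:part} with $\delta$ less than the distance between these two sets. Call $m_j$ \emph{listed} if $(G_j,a_j)\in\mathcal B_\eta$. By (i), (ii), and uniform continuity, if $\delta$ is small then $u_S(a^*(F_j),\theta)>\uu(\theta)$ for every $\theta$ in a listed $m_j$. Let each type send her best listed message if she has one, and reveal herself otherwise. The receiver believes $F_j$ after a listed $m_j$, and he holds all other messages to $\uu$ using Lemma~\ref{l:fip}. This is an equilibrium.

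For an unlisted $m_j$, the belief $F_j$ is within $\delta$ of the degenerate belief $G_j$. Revelation by the types in $m_j$ therefore produces a distribution of $(\theta,a)$ close to $G_j\otimes\delta_{a_j}$, uniformly as $\delta\to0$. By (i) and (iii), the equilibrium outcomes converge to that of $\sigma$. \qed

\subsection{Proof of Theorem~\ref{t:advice}}

One inclusion follows from Theorem~\ref{t:main} and Corollary~\ref{c:P}(a). For the other, let $\pi$ be achievable and satisfy participation. An action $a$ is optimal at $G$ if and only if $\int\psi(a,\theta)\,dG=0$. Let $\pi^\uparrow$ and $\pi^\downarrow$ be the restrictions of $\pi$ to $\{a>a^*(\theta)\}$ and $\{a<a^*(\theta)\}$. Achievability implies that $|\psi|\pi^\uparrow$ and $|\psi|\pi^\downarrow$ have the same marginal $\nu$ on $A$. If $\nu=0$, then $\pi$ is fully revealing and we are done.

For a measure dominated by $\pi^\uparrow+\pi^\downarrow$, call the integral of $|\psi(a,\theta)|$ its \emph{weight}. Since $|\psi|>0$ almost everywhere under $\pi^\uparrow+\pi^\downarrow$,
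\begin{equation}\label{e:weight}
\text{if the weights of such measures tend to zero, so do their masses.}
\end{equation}

\noindent\textbf{Step 1: Rounding to quantiles.} Fix $N$. Write $\nu=\nu_1+\dots+\nu_N$, where each $\nu_j$ has mass $\nu(A)/N$ and is carried by $[b_{j-1},b_j]$, with $b_0\le\dots\le b_N$ in $A$. Let $\pi_j^\uparrow=\frac{d\nu_j}{d\nu}(a)\,\pi^\uparrow$, and define $\pi_j^\downarrow$ likewise. Each of these has weight $\nu(A)/N$.

For $1\le j<N$, pool $j$ has action $b_j$ and draws on $\kappa_j=\pi^\uparrow_{j+1}+\pi^\downarrow_j$. Thus actions above $a^*(\theta)$ are rounded down, and actions below it are rounded up. The intervals have total length at most $\operatorname{diam}A$, so
\[
\sum_j\int|a-b_j|\,|\psi(a,\theta)|\,d\kappa_j\le\frac{2\,\nu(A)\operatorname{diam}A}{N}.
\]
By Markov's inequality and \eqref{e:weight}, for any $\eta>0$ the mass that is moved by more than $\eta$ vanishes as $N\to\infty$. Since $\psi$ is uniformly continuous, the errors $e_j=\int|\psi(b_j,\theta)-\psi(a,\theta)|\,d\kappa_j$ satisfy $\sum_je_j\to0$.

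\medskip\noindent\textbf{Step 2: Participation.} Remove from $\kappa_j$ the pairs for which $\psi(b_j,\theta)$ does not have the same strict sign as $\psi(a,\theta)$. Their weight is at most $e_j$. For the remaining pairs, $b_j$ lies between $a^*(\theta)$ and $a$. Quasiconcavity and participation give $u_S(b_j,\theta)\ge\uu(\theta)$.

\medskip\noindent\textbf{Step 3: Balance.} The integrals of $|\psi(b_j,\theta)|$ over what remains of $\pi^\uparrow_{j+1}$ and of $\pi^\downarrow_j$ are both within $e_j$ of $\nu(A)/N$. Scale down the side with the larger integral until the two are equal. The part removed has $|\psi(b_j,\cdot)|$-integral at most $2e_j$, and hence weight at most $3e_j$. Let $\lambda_j$ be the type marginal of what is left. Then $\int\psi(b_j,\theta)\,d\lambda_j=0$.

\medskip\noindent\textbf{Step 4: Conclusion.} Let $\lambda_0=F-\sum_{j\ge1}\lambda_j$, and give these types $a^*(\theta)$. The unused part of $\pi^\uparrow+\pi^\downarrow$, which includes $\pi_1^\uparrow$ and $\pi_N^\downarrow$, has weight at most $4\sum_je_j+2\nu(A)/N$. Its mass vanishes by \eqref{e:weight}. With Step 1, this shows that the resulting outcomes $\pi_N$ converge to $\pi$.

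Drop any empty pools and apply Lemma~\ref{l:pure}, case (2), with $g_j=\psi(b_j,\cdot)$. Equilibria can match $\pi_N$ on any finite family of continuous functions, so each $\pi_N$ lies in the closure of the equilibrium outcomes. Hence so does $\pi$. \qed

\section{Proof of Theorem~\ref{t:contract}}

We use two operations on menus. The first is \emph{averaging}. For $p\in[0,1]$, the set $a''=pa+(1-p)a'$ is a menu. Since $s$ is affine and $r$ is concave,
\begin{equation}\label{e:avg}
u_S(a'',\cdot)=pu_S(a,\cdot)+(1-p)u_S(a',\cdot),\qquad u_R(a'',\cdot)\ge pu_R(a,\cdot)+(1-p)u_R(a',\cdot).
\end{equation}
The second is a \emph{surcharge}. For $\eta>0$, let
\[
a^\eta=\{y_0\}\cup\{(x,t+\eta):(x,t)\in a,\ t+\eta\le T\}.
\]
If $u_S(a,\theta)\ge\eta$, the contract chosen by $\theta$ has $t\le T-\eta$, so it survives the surcharge and remains optimal for her. Hence
\begin{equation}\label{e:sur}
\begin{gathered}
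u_S(a^\eta,\theta)=\max\{u_S(a,\theta)-\eta,0\}\quad\text{for all }\theta,\\
u_R(a^\eta,\theta)>u_R(a,\theta)\quad\text{whenever }u_S(a,\theta)\ge\eta.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:zero}
If $a\in a^*(G)$, then $u_S(a,\theta)=0$ for some $\theta\in\supp G$.
\end{lemma}

\begin{proof}
Otherwise $\eta=\min_{\theta\in\supp G}u_S(a,\theta)>0$, and $a^\eta$ is strictly more profitable by \eqref{e:sur}.
\end{proof}

\subsection{Proof of Part (a)}

To verify Assumption~\ref{a:sec}, we mix a small amount of a strictly incentive-compatible mechanism into the menu. This device is familiar from Abreu and Matsushima (1992), and Madar\'asz and Prat (2017) use discounts for a similar purpose.

Let $(x_k)_{k\ge1}$ be dense in $X$, and let $\varphi_k(\theta)=v(x_k,\theta)/T\in[-1,1]$. Define a continuous map $z:\Theta\to Y$ by
\[
z(\theta)=\sum_{k\ge1}2^{-k}\left(\frac{1+\varphi_k(\theta)}2\,x_k+\frac{1-\varphi_k(\theta)}2\,x_0,\ \ T\,\frac{\varphi_k(\theta)^2-2}4\right).
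\]
A direct calculation gives
\[
s(z(\theta'),\theta)=\frac T4\sum_{k\ge1}2^{-k}\Big[1+(1+\varphi_k(\theta))^2-(\varphi_k(\theta)-\varphi_k(\theta'))^2\Big].
\]
So $s(z(\theta),\theta)>0$. Moreover, $\theta$ strictly prefers $z(\theta)$ to $z(\theta')$ unless $v(\cdot,\theta)=v(\cdot,\theta')$.

Fix $G$, a menu $a$, and $\lambda\in(0,1)$. Let $y(\theta)$ be a Borel selection of the contract that $\theta$ chooses from $a$. By Lusin's theorem, $y(\cdot)$ is continuous on a compact set $K$ with $G(K)>1-\lambda$. Define the menu
\[
a_\lambda=\{(1-\lambda)y(\theta)+\lambda z(\theta):\theta\in K\}\ \cup\ \big((1-\lambda)a+\lambda y_0\big).
\]
As $\lambda\to0$, $a_\lambda\to a$ in the Hausdorff metric.

A type $\theta\in K$ strictly prefers her own contract in $a_\lambda$ to every other, except possibly the contracts of types $\theta'\in K$ with the same preferences. For those types, \eqref{e:id} gives $r(\cdot,\theta')=r(\cdot,\theta)$ and $u_R(a,\theta')=u_R(a,\theta)$. Let $R=\max|r|$. By concavity, \emph{every} contract that is optimal for $\theta$ in $a_\lambda$ yields a profit of at least $u_R(a,\theta)-2\lambda R$.

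Let $q(\theta)$ be the lowest profit among the contracts that are optimal for $\theta$ in $a_\lambda$. Then $q$ is lower semicontinuous and $q\le u_R(a_\lambda,\cdot)$. Therefore
\[
\liminf_{H\to G}u_R(a_\lambda,H)\ge\int q\,dG\ge u_R(a,G)-4\lambda R .
\]
Taking $\lambda$ small proves Assumption~\ref{a:sec}.

Lemma~\ref{l:zero} gives $\uu=0$. Together with \eqref{e:avg}, it also gives the hypotheses of Proposition~\ref{p:kak}. So revelation is sustainable. Participation is automatic because $u_S\ge0$, and Corollary~\ref{c:P}(b) completes the proof. \qed

\subsection{Breaking Ties}

\begin{lemma}\label{l:rent}
If $a,a'\in a^*(G)$ and $u_R(a,\cdot)=u_R(a',\cdot)$ $G$-almost everywhere, then $u_S(a,\cdot)=u_S(a',\cdot)$ $G$-almost everywhere.
\end{lemma}

\begin{proof}
Suppose not. After exchanging $a$ and $a'$ if necessary, there is $\eta>0$ such that the set $E=\{\theta:u_S(a,\theta)>u_S(a',\theta)+\eta\}$ has positive $G$-probability. Offer the menu $a'\cup a^\eta$. By \eqref{e:sur}, a type outside $E$ still finds her choice from $a'$ optimal, so she yields at least $u_R(a',\theta)$. A type in $E$ chooses from $a^\eta$ and yields more than $u_R(a,\theta)$, which equals $u_R(a',\theta)$ almost everywhere. This contradicts the optimality of $a'$.
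\end{proof}

Let $\oV(G)$ and $\uV(G)$ be the maximum and minimum of $u_S(a,G)$ over $a\in a^*(G)$. Since $\cG$ is compact, $\oV$ is upper semicontinuous and $\uV$ is lower semicontinuous. Fix a countable dense set $\mathcal H\subseteq C(\Theta)$. Given $h\in\mathcal H$ and $\lambda\in\R$ with $2|\lambda|\,\|h\|_\infty<1$, define the belief
\[
G^\lambda=(1+\lambda\tilde h)\,G,\qquad\text{where }\tilde h=h-\int h\,dG .
\]

\begin{lemma}\label{l:tilt}
For every $G$ and $\e>0$ there is $h\in\mathcal H$ such that
\[
\liminf_{\lambda\downarrow0}\uV(G^\lambda)\ge\oV(G)-\e\qquad\text{and}\qquad\limsup_{\lambda\uparrow0}\oV(G^\lambda)\le\uV(G)+\e .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e:L1}
a_n\to a\ \text{ and }\ u_R(a_n,G)\to U_R(G)\quad\Longrightarrow\quad a\in a^*(G)\ \text{ and }\ u_R(a_n,\cdot)\to u_R(a,\cdot)\text{ in }L^1(G).
\end{equation}
By upper semicontinuity and bounded convergence, the positive part of $u_R(a_n,\cdot)-u_R(a,\cdot)$ tends to zero in $L^1(G)$. The integral of this difference tends to $U_R(G)-u_R(a,G)\ge0$. So that number is zero, and the negative part tends to zero as well.

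Let $\mathcal R=\{u_R(a,\cdot):a\in a^*(G)\}\subseteq L^1(G)$. It is compact by \eqref{e:L1}. For optimal menus, the inequality in \eqref{e:avg} must be an equality almost everywhere, so $\mathcal R$ is convex. By Lemma~\ref{l:rent}, the formula $\ell(u_R(a,\cdot))=u_S(a,G)$ defines a function $\ell$ on $\mathcal R$. It is affine by \eqref{e:avg}, and it is continuous by \eqref{e:L1} and the compactness of $a^*(G)$.

The graphs of $\ell$ and $\ell+\e$ are disjoint compact convex subsets of $L^1(G)\times\R$. Strictly separating them gives $h\in L^\infty(G)$ and a constant $k$ with
\[
\ell(f)<\int hf\,dG+k<\ell(f)+\e\qquad\text{for all }f\in\mathcal R .
\]
The set $\mathcal R$ is compact and its members are uniformly bounded, so these inequalities survive a small $L^1$ perturbation of $h$. We may thus take $h\in\mathcal H$. Since $\int f\,dG$ is constant on $\mathcal R$, every maximizer of $\int\tilde hf\,dG$ on $\mathcal R$ has $\ell(f)>\oV(G)-\e$. Likewise, every minimizer has $\ell(f)<\uV(G)+\e$.

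Let $\lambda_n\downarrow0$ and $a_n\in a^*(G^{\lambda_n})$, and pass to a subsequence with $a_n\to a$. For every $f\in\mathcal R$,
\[
u_R(a_n,G)+\lambda_n\int\tilde h\,u_R(a_n,\cdot)\,dG\ \ge\ U_R(G)+\lambda_n\int\tilde hf\,dG .
\]
Since $u_R(a_n,G)\le U_R(G)$, this implies both $u_R(a_n,G)\to U_R(G)$ and $\int\tilde h\,u_R(a_n,\cdot)\,dG\ge\int\tilde hf\,dG$. By \eqref{e:L1}, $u_R(a,\cdot)$ is a maximizer of $\int\tilde hf\,dG$ on $\mathcal R$. So $u_S(a_n,G^{\lambda_n})\to u_S(a,G)>\oV(G)-\e$. The argument for $\lambda\uparrow0$ is the same, with minimizers in place of maximizers.
\end{proof}

\subsection{Proof of Part (b)}

Let the design $\sigma$ achieve $(u_S^*,u_R^*)$, and let $\eta=\e/2$.

\medskip\noindent\textbf{Step 1: We split each belief so that ties no longer matter.} Fix $(G,a)\in\cG$. Choose a rational $p\in(0,1)$ such that $p\oV(G)+(1-p)\uV(G)$ differs from $u_S(a,G)$ by less than $\eta$. Take $h$ from Lemma~\ref{l:tilt} with tolerance $\eta$. For $\lambda>0$, let $G^+=G^{(1-p)\lambda}$ and $G^-=G^{-p\lambda}$, so that $pG^++(1-p)G^-=G$. By Lemma~\ref{l:tilt}, the semicontinuity of $\uV$ and $\oV$, and the continuity of $U_R$, every small rational $\lambda>0$ satisfies
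\begin{align*}
p\uV(G^+)+(1-p)\uV(G^-)&>u_S(a,G)-2\eta,\\
p\oV(G^+)+(1-p)\oV(G^-)&<u_S(a,G)+2\eta,\\
\big|pU_R(G^+)+(1-p)U_R(G^-)-U_R(G)\big|&<2\eta .
\end{align*}
There are countably many admissible triples $(h,p,\lambda)$, and each satisfies these inequalities on an open subset of $\cG$. Using the first triple that works is therefore a Borel rule. Splitting every belief by this rule gives $\sigma_1\in\Delta(\Delta(\Theta))$ with mean $F$ such that
\begin{equation}\label{e:open}
\int\uV\,d\sigma_1>u_S^*-\e,\qquad\int\oV\,d\sigma_1<u_S^*+\e,\qquad\Big|\int U_R\,d\sigma_1-u_R^*\Big|<\e .
\end{equation}

\noindent\textbf{Step 2: We pass to a partition.} By semicontinuity, \eqref{e:open} defines an open subset of $\Delta(\Delta(\Theta))$. Attach a Borel selection of best responses to $\sigma_1$, and apply Lemma~\ref{l:part} with small $\delta$. We obtain a partition $L=\{m_1,\dots,m_J\}$ such that $\sum_jF(m_j)\delta_{F_j}$ satisfies \eqref{e:open}. So \emph{any} best responses to the beliefs $F_j$ give payoffs within $\e$ of $(u_S^*,u_R^*)$.

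\medskip\noindent\textbf{Step 3: Existence.} Let the receiver believe $F_j$ and best respond after $m_j$. Let him hold every other message to zero, which is possible by part (a) and Lemma~\ref{l:fip}. Let each type send her best available message in $L$, which gives her at least zero. This is an equilibrium for every $c\ge0$. That proves (i) and the existence claim in (ii).

\medskip\noindent\textbf{Step 4: Uniqueness.} Let $c>0$ and fix any equilibrium. Every type has a message in $L$ that gives her at least zero. So, with probability one, a type who sends $m\notin L$ has $u_S(\tau(m),\theta)\ge c$.

Suppose that such messages are sent with positive probability. By Bayes' rule, there is $m\notin L$ such that $u_S(\tau(m),\cdot)\ge c$ holds $\mu(m)$-almost everywhere. By continuity it holds on all of $\supp\mu(m)$, which contradicts Lemma~\ref{l:zero}.

Hence almost every type sends the unique message in $L$ that contains her. The belief after $m_j$ is $F_j$, and no cost is paid. By Step 2, payoffs are within $\e$ of $(u_S^*,u_R^*)$. \qed

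\end{document}
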